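\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\aff}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Rigidity for presheaves with Witt-transfers\\ without inverting $2$}
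\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a homotopy invariant presheaf with Witt-transfers over any commutative ring, left Kan extended from smooth algebras. We prove that $F(A)\simeq F(A/4I)$ for every henselian pair $(A,I)$. For every henselian local ring $A$ we also determine the proper ideals $J$ such that $F(A)\simeq F(A/J)$ for all such presheaves over all base rings. If $A$ is reduced or has no $2$-torsion, the condition is that $1+JB$ consists of squares for every finite $A$-algebra $B$.
\end{abstract}

\section{Introduction}

A rigidity theorem compares the values of a cohomology theory on a henselian ring and on a quotient of it. The subject began with the work of Suslin \cite{Su}, Gillet and Thomason \cite{GT} and Gabber \cite{Ga} on $K$-theory with finite coefficients. Suslin and Voevodsky \cite{SV} extended the argument to homotopy invariant presheaves with transfers over a field that are killed by an invertible integer.

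For homotopy invariant presheaves with Witt-transfers no torsion assumption is needed. Druzhinin \cite{D1} proved that $F(\cO^h_{X,x})\simeq F(k(x))$ if the base is a field $k$ of characteristic different from $2$, and $x$ is a smooth closed point with $k(x)/k$ separable. Ananyevskiy and Druzhinin \cite{AD} obtained a version for framed presheaves; see also Bachmann \cite{Ba} and Elmanto, Hoyois, Iwasa and Kelly \cite{EHIK}. Druzhinin \cite{D2} then treated henselizations of smooth affine schemes over a field along smooth closed subschemes. These theorems require the order of torsion to be invertible. For Witt groups its role is played by the hyperbolic plane, so $2$ has to be invertible.

More is known about particular theories. Land \cite{La} extended Gabber's theorem to hermitian $K$-theory, and Clausen, Mathew and Morrow \cite{CMM} computed its failure for non-invertible coefficients. Bright and Newton \cite{BN} determined the $p$-adic precision needed to evaluate a Brauer class. The prototype of our result is the local square theorem \cite[63:1]{OM}: in a local field, dyadic or not, $1+4\fm$ consists of squares. We show that the same modulus works for every homotopy invariant presheaf with Witt-transfers.

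A presheaf $F$ on smooth affine schemes over a ring $R$ is extended to all $R$-algebras by left Kan extension. On henselizations of smooth algebras this gives the usual colimit.

\begin{theoremA}
Let $R$ be any commutative ring and $F$ a homotopy invariant presheaf with Witt-transfers over $R$. For every $R$-algebra $A$ and every ideal $I$ such that $(A,I)$ is henselian,
\[ F(A)\xrightarrow{\ \sim\ }F(A/4I). \]
Equivalently, two $A$-points of a smooth affine $R$-scheme $X$ that are congruent modulo $4I$ induce the same map $F(X)\to F(A)$.
\end{theoremA}

If $2$ is invertible then $4I=I$, so this contains the theorem of \cite{D1}. In the opposite case it says, for example, that $F(\ZZ_2)\simeq F(\ZZ/8)$ for every $F$ over $\ZZ$.

For local rings we find exactly how far rigidity extends. Call an ideal $J\subset A$ \emph{rigid} if $F(A)\to F(A/J)$ is bijective for every homomorphism $R\to A$ and every homotopy invariant presheaf with Witt-transfers $F$ over $R$. For a column $y=(y_i)$ put $y^{[2]}=(y_i^2)$.

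\begin{theoremB}
Let $A$ be a henselian local ring with maximal ideal $I$. More generally, let $(A,I)$ be a henselian pair with $2\in I$ or $2\in A^\times$. For an ideal $J\subset I$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $J$ is rigid.
\item[\rm(b)] For every square matrix $M$ over $A$ and every column $v$ with entries in $J$, the system $2y+My^{[2]}=v$ has a solution in $A$.
\end{itemize}
They imply the next condition, and are equivalent to it if $A$ is reduced or has no $2$-torsion.
\begin{itemize}
\item[\rm(c)] For every finite $A$-algebra $B$, each element of $1+JB$ is a square in $B$.
\end{itemize}
\end{theoremB}

\begin{corollaryC}
Let $(A,\fm,k)$ be a normal noetherian henselian local domain with $\operatorname{char}k=2$. A proper ideal $J$ is rigid if and only if either $J\subset4\fm$, or $J=4A$ and $k$ has no separable extension of even degree.
\end{corollaryC}

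In particular the modulus in Theorem A is optimal. For henselian pairs not covered by Theorem B we give a sufficient condition (Corollary \ref{cor:main}) and the necessary condition (c), but not an exact criterion.

As in \cite{Ga,SV,D1}, rigidity is deduced from a statement about two sections of a relative curve. From \cite{D1} we also take the ideas that a function on a curve defines a Witt-correspondence and that a double zero contributes nothing to it. In \cite{SV,D1,AD} the difference of the two sections is divided in a Picard group by means of proper base change, which needs invertible coefficients. Here we write the division by $2$ as an explicit system of equations and solve it directly.

Section 2 sets up Witt-correspondences over a ring. Section 3 proves Theorem A and applies it to derived Witt groups. Section 4 proves Theorem B and Corollary C. The Appendix contains the form of Newton's method that we need.

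\section{Witt-correspondences}

Rings are commutative, and $Sm_R$ is the category of smooth affine $R$-schemes. We use the following standard facts \cite[Tags 09XD, 07M7]{St}. If $(A,I)$ is henselian, then so are $(A,J)$ for $J\subset\sqrt I$ and $(B,IB)$ for $B$ finite over $A$. If moreover $X$ is affine and smooth (resp.\ \'etale) over $A$, then $X(A)\to X(A/I)$ is surjective (resp.\ bijective).

The next definition is that of \cite{D1}, with the base field replaced by a ring.

\begin{definition}
For $X,Y\in Sm_R$ consider the exact category of $\cO(X\times_RY)$-modules that are finitely generated projective over $\cO(X)$, with the duality $\Hom_{\cO(X)}(-,\cO(X))$. Let $WCor_R(X,Y)$ be its Witt group, that is, the group of nondegenerate symmetric bilinear spaces modulo metabolic ones. Composition is given by the tensor product. A \emph{presheaf with Witt-transfers} is an additive functor $F\colon WCor_R^{op}\to Ab$. It is \emph{homotopy invariant} if $F(X)\simeq F(X\times\aff^1)$ for all $X$.
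\end{definition}

A morphism $h$ in $Sm_R$ defines a correspondence $[h]$, its graph with the unit form. A unit $q$ on $X$ defines $\langle q\rangle\in WCor_R(X,X)$, the diagonal with the form $q$. The operators $\langle q\rangle$ commute with pullback, and $\langle q\rangle^2=1$.

The following lemma is a variant of \cite[Section 2]{D1}. The zeros of $t-j$ and of $Q$ are allowed to meet.

\begin{lemma}\label{lm:double}
Let $T,C\in Sm_R$ and $j\in\cO(T)$, and let $Q\in\cO(T)[t]$ be monic. Put $\cM=\cO(T)[t]/((t-j)Q^2)$. Let $\iota\colon\cO(C)\to\cM$ be a homomorphism of $R$-algebras and $\ell\colon\cM\to\cO(T)$ a linear map such that the form $\ell(ab)$ is nondegenerate. Then the class of this form in $WCor_R(T,C)$ equals $[c]\circ\langle q\rangle$, where $q$ is a unit and $c\colon T\to C$ is obtained from $\iota$ by setting $t=j$.
\end{lemma}

\begin{proof}
The orthogonal complement of an ideal of $\cM$ is its annihilator. So $\cL=(t-j)Q\cM$ has $\cL^\perp=Q\cM\supset\cL$, and $\cM/\cL$ is free over $\cO(T)$. The diagonal image of $\cL^\perp$ is a lagrangian in $\cM\perp-(\cL^\perp/\cL)$. Hence $\cM$ has the same class as $\cL^\perp/\cL\simeq\cO(T)[t]/(t-j)$. This module is free of rank one, and $\cO(C)$ acts on it through $c$.
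\end{proof}

\begin{definition}
For an $R$-algebra $A$ let $F(A)$ be the colimit of the groups $F(X)$ over all $X\in Sm_R$ and $x\in X(A)$. Thus $F(A)$ is generated by symbols $x^*\beta$, additive in $\beta\in F(X)$, subject to the relations $(h\circ x)^*\beta=x^*(h^*\beta)$.
\end{definition}

This functor agrees with $F$ on smooth algebras and commutes with filtered colimits.

\begin{lemma}\label{lm:kan}
Let $F$ be a presheaf with Witt-transfers.

{\rm 1)} Let $x\in X(A)$, $q\in\cO(X)^\times$ and $\beta\in F(X)$. If $x^*(\langle q\rangle\beta)=0$, then $x^*\beta=0$.

{\rm 2)} Let $(A,J)$ be henselian. Then $F(A)\to F(A/J)$ is bijective if and only if $x^*=x'^*$ for all $X\in Sm_R$ and all $x,x'\in X(A)$ congruent modulo $J$.
\end{lemma}

\begin{proof}
1) Let $t$ be the coordinate on $\mathbb G_m$. The rule $x'^*\beta'\mapsto(x',q(x))^*(\langle t\rangle\,pr^*\beta')$, where $pr\colon X'\times\mathbb G_m\to X'$, respects the relations. It defines an endomorphism of $F(A)$ that sends $x^*(\langle q\rangle\beta)$ to $x^*(\langle q\rangle^2\beta)=x^*\beta$.

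2) Necessity is clear. Conversely, every $\bar x\in X(A/J)$ lifts to some $x\in X(A)$. By assumption $\bar x^*\beta\mapsto x^*\beta$ does not depend on the lift, so it defines an inverse map.
\end{proof}

\section{Rigidity theorem}

Fix a henselian pair $(A,I)$ and put
\[ K=\{x\in I\mid x^2\in2I\},\qquad \fn=2I+K^2 . \]
These are ideals, and $\fn\subset K\subset I$.

\begin{definition}
An element $j\in A$ is \emph{admissible} if for every $g$, every $g\times g$ matrix $M$ over $A$ and every $v\in A^g$ there is $y\in KA^g$ with
\begin{equation}\label{eq:adm}
2y+My^{[2]}\equiv jv \pmod{2\fn}.
\end{equation}
\end{definition}

Every element of $4I$ is admissible, with $y=0$. Every admissible element lies in $2I$, as one sees by taking $M=0$ and $v=1$.

\begin{theorem}\label{th:curve}
Let $A$ be an $R$-algebra and $F$ a homotopy invariant presheaf with Witt-transfers over $R$. Let $S\in Sm_R$, let $(p,t)\colon C\to S\times\aff^1$ be affine and \'etale, and let $s_0\colon S\to C$ lift the zero section. Let $c\in C(A)$ and $c_0=s_0(p(c))$. If $c\equiv c_0$ modulo $I$ and $j=t(c)$ is admissible, then
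\[ c^*=c_0^*\colon F(C)\to F(A). \]
\end{theorem}

\begin{corollary}\label{cor:main}
An ideal $J$ consisting of admissible elements is rigid. In particular Theorem A holds.
\end{corollary}

\begin{proof}
By Lemma \ref{lm:kan} we must show that $x^*=x'^*$ for $x,x'\in X(A)$ congruent modulo $J$. Embed $X$ as a closed subscheme of $\aff^r_R$. Since $X$ is smooth, some affine \'etale neighbourhood of $X$ retracts onto $X$ \cite[Tag 07M7]{St}. So we may assume that there is an \'etale map $\epsilon\colon X\to\aff^r_R$.

Change the coordinates of $\epsilon(x)$ into those of $\epsilon(x')$ one at a time. Each intermediate point lifts uniquely to a point of $X(A)$ congruent to $x$ modulo $J$. We may therefore assume that $\epsilon(x')=\epsilon(x)+je$, where $j\in J$ and $e$ is a basis vector. Apply Theorem \ref{th:curve} to $S=X$,
\[ C=\{(w,t,w')\in X\times\aff^1\times X\mid \epsilon(w')=\epsilon(w)+te\}, \]
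$s_0(w)=(w,0,w)$ and $c=(x,j,x')$. The projection to $w'$ sends $c$ to $x'$ and $c_0$ to $x$.
\end{proof}

\begin{corollary}
Let $Y$ be an $R$-scheme which is regular, separated, noetherian and of finite dimension, and on which $2$ is invertible. Two $A$-points of $X\in Sm_R$ that are congruent modulo $4I$ induce the same map of derived Witt groups
\[ W^i(Y\times_RX)\to W^i(Y\times_R\Spec A). \]
\end{corollary}

\begin{proof}
The presheaf $F=W^i(Y\times_R-)$ is homotopy invariant by \cite{Bal}. It has Witt-transfers as in \cite{D1}: tensoring with a symmetric space $\cM$ is an exact duality preserving functor on vector bundles, and a lagrangian of $\cM$ gives a lagrangian of each tensor product. Both maps factor through the canonical map $F(A)\to W^i(Y\times_R\Spec A)$.
\end{proof}

For instance, let $R=A$ be a henselian valuation ring of characteristic zero and $Y$ its generic point. Then a quadratic space on the generic fibre of $X$ has isometric fibres at any two integral points congruent modulo $4\fm$.

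\medskip
\noindent\emph{Idea of the proof of Theorem \ref{th:curve}.}
Suppose that $\beta\in F(C)$ vanishes on $s_0$. We include a divisor $(2g+1)s_0$ in a family of finite divisors parametrized by an affine space. By homotopy invariance the transfer of $\beta$ along every member is zero. Near $s_0$, membership in the family is expressed by $g$ equations. For a divisor of the form $c+2\Delta$, the leading terms of these equations give a system \eqref{eq:adm}. So the family contains such a divisor, and the transfer along it is $c^*\beta$ twisted by a unit.

\medskip
We first shrink $C$. The section $s_0(S)$ is open and closed in $\{t=0\}$. Invert a function on $C$ that restricts to the corresponding idempotent. Its value at $c$ lies in $1+I$, so $c$ is not lost. From now on $\Sigma=s_0(S)$ is the zero scheme of $t$. Then $\cO(C)/(t^N)=\cO(S)[t]/(t^N)$ for all $N$.

\begin{lemma}\label{lm:family}
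There are $g\ge1$ and functions $u_d\in1+t\cO(C)$, $d>g$, with the following property. Put $N=2g+1$, let $V$ be the affine space over $S$ with coordinates $a_{g+1},\dots,a_N$, and let $Z\subset C\times_SV$ be the zero scheme of
\[ \sigma_a=t^N+\sum_{d=g+1}^Na_d\,t^{N-d}u_d . \]
Then $Z$ is finite locally free of rank $N$ over $V$, and there is a linear map $\ell_V\colon\cO(Z)\to\cO(V)$ whose form $\ell_V(ab)$ is nondegenerate.
\end{lemma}

\begin{proof}
The assertion is stable under base change in $S$ and does not involve smoothness of $S$. By noetherian approximation we may assume $S$ noetherian. Let $\overline C$ be a projective closure of $C$ over $S$, and $\mathcal I$ the ideal sheaf of $\overline C\setminus C$. The section $\Sigma$ is closed in $\overline C$ and is a Cartier divisor. We use the argument of the Zariski--Fujita theorem \cite{Fu}. Consider
\[ 0\to\mathcal I((d-1)\Sigma)\to\mathcal I(d\Sigma)\to t^{-d}\cO_\Sigma\to0 . \]
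Since $\Sigma$ is affine, the maps $H^1(\mathcal I((d-1)\Sigma))\to H^1(\mathcal I(d\Sigma))$ are surjective. These are noetherian modules, so for some $g\ge1$ the maps are bijective for all $d>g$. For such $d$ the section $t^{-d}$ lifts to $\varphi_d\in H^0(\mathcal I(d\Sigma))$. Put $u_d=t^d\varphi_d|_C$.

The section $1+\sum a_d\varphi_d$ of $\cO(N\Sigma)$ on $\overline C\times_SV$ has no zeros outside $C\times_SV$, and its zero scheme is $Z$. So $Z$ is proper and affine over $V$, hence finite. In particular $\sigma_a$ is a non-zero-divisor on each fibre of the smooth curve $C\times_SV\to V$, so $Z$ is flat over $V$. Its rank is $N$ along $a=0$, and therefore everywhere. By duality for finite flat complete intersections \cite[Ch.~III]{Ha}, the $\cO(Z)$-module $\Hom_{\cO(V)}(\cO(Z),\cO(V))$ is isomorphic to $(\Omega^1_{C/S}\otimes\cO_{C\times_SV}(Z))|_Z$. This is free with generator $dt/\sigma_a$, which gives $\ell_V$.
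\end{proof}

\begin{construction}\label{con:H}
For an $\cO(S)$-algebra $E$ let $\cH(E)$ be the set of pairs $(P,\iota)$, where $P\in E[t]$ is monic of degree $N$ and $\iota\colon\cO(C)\to E[t]/(P)$ is a homomorphism of $\cO(S)[t]$-algebras. This is a Weil restriction of $C$. It is represented by an affine scheme $\cH$, \'etale over the space $\aff^N_S$ of monic polynomials \cite[\S7.6]{BLR}. Reduction modulo $t^N$ gives a section $o\colon S\to\cH$.

Put $u_d=1$ for $1\le d\le g$. The elements $\iota(t^{N-d}u_d)$, $1\le d\le N$, form a basis of $E[t]/(P)$ on a principal open subscheme $\cH^\circ$ containing $o$. Define functions $\Psi_d$ on $\cH^\circ$ by
\begin{equation}\label{eq:Psi}
\iota\Big(t^N+\sum_{d=1}^N\Psi_d\,t^{N-d}u_d\Big)=0,
\end{equation}
where $\iota$ is extended $E$-linearly. They vanish on $o$. Put $\Phi=(\Psi_1,\dots,\Psi_g)$.

Let $\lambda$ be the differential of $\Phi$ along $o$. It is a linear map from polynomials of degree less than $N$ to $\cO(S)^g$. Take $P=t^N+\varepsilon f$ with $\varepsilon^2=0$ in \eqref{eq:Psi}. We see that $\lambda(f)$ consists of the first $g$ coordinates of $f\in\cO(S)[t]/(t^N)$ in the basis $t^{N-d}u_d$. In particular
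\begin{equation}\label{eq:lambda}
\lambda(t^{N-i})=e_i\qquad(1\le i\le g),
\end{equation}
where $e_1,\dots,e_g$ is the standard basis.
\end{construction}

Regard $A$ as an $\cO(S)$-algebra through $p(c)$. Let $E$ be an $A$-algebra with $(E,IE)$ henselian. Each monic $P\equiv t^N$ modulo $IE$ has a unique lift $(P,\iota_P)\in\cH^\circ(E)$ congruent to $o$, and we write $\Phi(P)$ for the value of $\Phi$ there. By uniqueness, polynomials congruent modulo an ideal have congruent lifts. Let $\mathfrak b\subset\mathfrak c\subset IE$ be ideals. If $P\equiv t^N$ modulo $\mathfrak c$ and $P'\equiv P$ modulo $\mathfrak b$, then
\begin{equation}\label{eq:taylor}
\Phi(P')-\Phi(P)\equiv\lambda(P'-P)\pmod{\mathfrak b\mathfrak c}.
\end{equation}
Indeed, modulo $\mathfrak b^2$ the left side is given by the differential at $P$, which is congruent to $\lambda$ modulo $\mathfrak c$.

\begin{lemma}\label{lm:halve}
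If $j$ is admissible, there is a monic $Q\in A[t]$ of degree $g$ with $Q\equiv t^g$ modulo $I$ and $\Phi((t-j)Q^2)=0$.
\end{lemma}

\begin{proof}
For $E$ as above and $y\in IE^g$ put
\[ Q_y=t^g+\sum_{i=1}^gy_it^{g-i},\qquad P_y=(t-j)Q_y^2,\qquad \Xi(y)=\Phi(P_y). \]
We check the two hypotheses of Lemma \ref{lm:newton} from the Appendix.

Let $\delta\in IE^g$, and let $\mathfrak d$ be the ideal generated by all $2I\delta_i$ and $\delta_i^2$. Modulo $\mathfrak d$ we have $P_{y+\delta}-P_y\equiv\sum2\delta_it^{N-i}$. Apply \eqref{eq:taylor} with $\mathfrak b=(2\delta_i,\delta_i^2)_i$ and $\mathfrak c=IE$. Together with \eqref{eq:lambda} it gives $\Xi(y+\delta)\equiv\Xi(y)+2\delta$ modulo $\mathfrak d$.

Now let $y\in KA^g$. Since $j$ and all $y_i^2$ lie in $2I$, we have $P_y\equiv t^N$ modulo $2I$. More precisely,
\[ P_y-t^N\equiv\sum_{i=1}^g\big(2y_it^{N-i}+y_i^2t^{N-2i}\big)-jt^{N-1}\pmod{2\fn}. \]
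Let $M$ be the matrix with columns $\lambda(t^{N-2i})$. Formula \eqref{eq:taylor} with $\mathfrak b=\mathfrak c=2I$ gives
\[ \Xi(y)\equiv2y+My^{[2]}-je_1\pmod{2\fn}. \]
As $j$ is admissible, we can choose $y$ so that the right side vanishes modulo $2\fn$. By Lemma \ref{lm:newton}, $\Xi$ has a zero in $IA^g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curve}]
Let $\beta\in F(C)$. Subtracting $p^*s_0^*\beta$, we may assume $s_0^*\beta=0$. We must show that $c^*\beta=0$. Transfers are available only on smooth schemes, so we work over smooth parameter spaces.

Let $\widetilde\cH$ classify triples $(P,\iota,\ell)$, where $(P,\iota)\in\cH(E)$ and $\ell\colon E[t]/(P)\to E$ is a linear map with nondegenerate form. It is a principal open subscheme of $\cH\times\aff^N$, so it belongs to $Sm_R$. The universal form is a Witt-correspondence from $\widetilde\cH$ to $C$. Let $\theta\in F(\widetilde\cH)$ be the image of $\beta$ under it.

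Similarly $(\cO(Z),\ell_V)$ sends $\beta$ to an element $\theta_V\in F(V)$. By Lemma \ref{lm:double} with $j=0$ and $Q=t^g$, its restriction to $a=0$ has the form $\langle q\rangle s_0^*\beta=0$. Homotopy invariance gives $\theta_V=0$. Let $V'\subset V$ be the open subscheme on which $1,t,\dots,t^{N-1}$ is a basis of $\cO(Z)$. It is the nonvanishing locus of a section of a line bundle, so it is affine. The family $(Z,\ell_V)$ defines a morphism $V'\to\widetilde\cH$, and the pullback of $\theta$ along it is $\theta_V|_{V'}=0$.

Take $Q$ from Lemma \ref{lm:halve}, and put $P=(t-j)Q^2$ and $a=(\Psi_d(P))_{d>g}\in V(A)$. By \eqref{eq:Psi}, $\iota_P$ kills $\sigma_a$. It therefore induces a surjection $\cO(Z_a)\to A[t]/(P)$ of projective $A$-modules of rank $N$, which must be an isomorphism. Thus $a\in V'(A)$. Its image in $\widetilde\cH(A)$ is a triple $h=(P,\iota_P,\ell)$, and $h^*\theta=0$.

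Finally, let $T$ be the pullback of $\widetilde\cH\to\aff^N_S$ along the map
\[ \aff^{1+g}_S\to\aff^N_S,\qquad(j',Q')\mapsto(t-j')Q'^2 . \]
It is smooth over $\aff^{1+g}_S$, so $T\in Sm_R$. The point $h$ lifts to $h'=(j,Q,h)\in T(A)$. By Lemma \ref{lm:double}, $\theta|_T=\langle q\rangle c_T^*\beta$ for a unit $q$ and a morphism $c_T\colon T\to C$. Lemma \ref{lm:kan} now gives $c_T(h')^*\beta=0$. The points $c_T(h')$ and $c$ have the same image in $S\times\aff^1$, and both are congruent to $c_0$ modulo $I$. Since $C$ is \'etale over $S\times\aff^1$, they coincide.
\end{proof}

\section{Rigidity criterion}

We keep the henselian pair $(A,I)$ and fix an ideal $J\subset I$. A \emph{standard algebra} is
\[ B=A[\xi_1,\dots,\xi_r]/(f_1(\xi_1),\dots,f_r(\xi_r)) \]
with $f_i$ monic of positive degree. We write $B_m$ for the standard algebra defined by the polynomials $f_i^{2^m}$. Every finite $A$-algebra is a quotient of a standard one.

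We first produce presheaves on which rigidity can be tested. Recall the transitivity of determinants \cite[III, \S9.4]{Bo}. If $\cM$ is an $E\otimes E_1$-module, finitely generated projective over $E$, and $u$ is an automorphism of a finitely generated projective $E_1$-module $\cM_1$, then
\begin{equation}\label{eq:det}
\det\nolimits_E(u\mid\cM\otimes_{E_1}\cM_1)=\det\nolimits_E(\det\nolimits_{E_1}(u)\mid\cM).
\end{equation}

\begin{construction}\label{con:test}
Let $B$ be a standard algebra. Let $R$ be the polynomial ring over $\ZZ$ with one variable for each non-leading coefficient of the $f_i$. Let $\mathbf B$ be the universal standard algebra over $R$, so that $B=A\otimes_R\mathbf B$.

Let $G$ be a subgroup functor of $E\mapsto(E\otimes_AB)^\times$ on $A$-algebras. Suppose that it is \emph{stable under determinants}: for every $E\otimes_AE_1$-module $\cM$ that is finitely generated projective over $E$, and every $u\in G(E_1)$, the element $\det_{E\otimes B}(u\mid\cM\otimes_AB)$ lies in $G(E)$. For $X\in Sm_R$ let $\mathbf G(X)\subset(\cO(X)\otimes_R\mathbf B)^\times$ be the preimage of $G(\cO(X)\otimes_RA)$, and put
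\[ F_G(X)=\mathbf G(X)/\mathbf G(X)^2 . \]

A symmetric space $\cM$ acts on $\mathbf G$ by $u\mapsto\det(u\mid\cM\otimes_R\mathbf B)$. This action is additive in $\cM$, and by \eqref{eq:det} it respects composition. If $\cM$ has a lagrangian $\cL$, then $\cM/\cL$ is dual to $\cL$, so the determinant on $\cM$ is the square of the determinant on $\cL$. Hence $F_G$ has Witt-transfers. Eliminating the constant terms of the $f_i$ shows that $\mathbf B$ is a polynomial ring over $\ZZ$. So $\cO(X)\otimes_R\mathbf B$ is reduced, and $\mathbf G$ and $F_G$ are homotopy invariant.
\end{construction}

\begin{lemma}\label{lm:test}
Let $J$ be rigid. If $u\in\mathbf G(X)$ and $x_0,x_1\in X(A)$ are congruent modulo $J$, then $u(x_1)/u(x_0)$ is the square of an element of $G(A)$. In particular $J$ satisfies condition {\rm(c)} of Theorem B.
\end{lemma}

\begin{proof}
Evaluation defines a homomorphism $F_G(A)\to G(A)/G(A)^2$, so the first claim follows from Lemma \ref{lm:kan}. It suffices to prove (c) for standard $B$. Take for $G$ all units, for $X$ the smooth affine $R$-scheme of units of $\mathbf B$, and for $u$ the universal unit. Let $x_0=1$ and $x_1\in1+JB$.
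\end{proof}

Until the end of the proof of Proposition \ref{pr:nec}, assume that $2\in I$ and that $I$ is a radical ideal. Define
\[ L_0=A,\qquad L_{m+1}=\{x\in A\mid x^2\in2L_m\}. \]
By induction these form a decreasing sequence of ideals, all containing $2A$ and $\fn$. Also $L_1\subset I$ and $L_2\subset K$.

\begin{lemma}\label{lm:small}
{\rm 1)} Let $B$ be standard, $m\ge1$ and $y\in B_m$. If $(1+y)^2\in1+2L_{m-1}B_m$, then the image of $y$ in $B$ lies in $L_mB$.

{\rm 2)} If $J$ satisfies {\rm(c)}, then $J\subset2L_m$ for all $m$.
\end{lemma}

\begin{proof}
1) It suffices to prove the following and apply it $m$ times: if $y\in L_kB_1$ and $2y+y^2\in2L_kB_1$, then the image of $y$ lies in $L_{k+1}B$. Write $y=\rho+\sum f_iq_i$, where $\rho$ and the $q_i$ have coefficients in $L_k$ and $\deg_{\xi_i}\rho<\deg f_i$. Since $f_i^2=0$ in $B_1$, we get $\rho^2\in2L_kB_1$. All monomials of $\rho^2$ belong to the monomial basis of $B_1$. If $\rho=\sum\rho_\mu\xi^\mu$, the coefficient of $\xi^{2\mu}$ in $\rho^2$ is $\rho_\mu^2$ modulo $2L_k$. Hence $\rho_\mu\in L_{k+1}$.

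2) Let $j\in J$ and $B=A[\xi]/(\xi^2)$. Write $1+j\xi=(1+y)^2$ in $B_m$, and let $y_0+y_1\xi$ be the image of $y$ in $B$. Then $j=2y_1(1+y_0)$. This proves the claim for $m=0$. If $j\in2L_{m-1}$, then $y_1\in L_m$ by part 1), so $j\in2L_m$.
\end{proof}

The next construction turns square roots in a finite algebra into solutions of \eqref{eq:adm} over a finite extension of $A$. A bar denotes reduction modulo $2$.

\begin{construction}\label{con:frob}
Fix a $g\times g$ matrix $M$ over $A$ and $v\in A^g$, and put $\phi(z)=Mz^{[2]}$. Modulo $2$ this map is additive and Frobenius-linear. The entries of $M$ and $v$ generate a noetherian ring, so there is a relation $\phi^n(v)\equiv\sum_{0\le i<n}a_i\phi^i(v)$ modulo $2$, with $n\ge1$ and $a_i\in A$. Put
\[ A'=A[\alpha_0,\dots,\alpha_{n-1}]/(\alpha_i^{2^n}-a_i). \]
For every $\bar A$-algebra $E$ and $z\in(E\otimes_AA')^g$ we have
\begin{equation}\label{eq:descent}
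z+\phi(z)\in E^g\quad\Longrightarrow\quad z\in E^g .
\end{equation}
Indeed, $z=\sum_{i<n}\phi^i(z+\phi z)+\phi^n(z)$, and the $2^n$-th powers in $E\otimes_AA'$ lie in $E$.

Define
\[ \eta_i(s)=s^{2^i}+\sum_{i<l<n}(\alpha_ls)^{2^{n-l+i}},\qquad
\tau(s)=s+\sum_{0\le l<n}(\alpha_ls)^{2^{n-l}}, \]
and $Y(s)=\sum_{0\le i<n}\eta_i(s)\phi^i(v)\in\bar A'[s]^g$. In $\bar A'[s]$ we have $\eta_{n-1}^2=s^{2^n}$, $\tau=\eta_0+a_0s^{2^n}$, and $\eta_{i-1}^2=\eta_i+a_is^{2^n}$ for $0<i<n$. Therefore
\begin{equation}\label{eq:Y}
Y+\phi(Y)=\tau v,\qquad Y(0)=0,\qquad dY/ds=v .
\end{equation}

Let $D=\bar A[e_1,\dots,e_g]/(e_i^2-\sum_lM_{li}e_l)$ and $D'=A'\otimes_AD$. The square-free monomials form a basis of $D$ over $\bar A$. Identify $\bar A'^g$ with the span of the $e_i$ in $D'$. Then $\phi$ becomes squaring. Choose an even $d>\deg Y$, $d>0$, and put
\[ D''=D'[b]\big/\big(b^d(1+Y(1/b))\big). \]
This algebra is free of rank $d$ over $D'$. Its norm and trace satisfy $\Tr(1)=0$ and
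\begin{equation}\label{eq:norm}
\Nm(1+sb)=1+Y(s).
\end{equation}
Taking the logarithmic derivative and using \eqref{eq:Y}, we get
\[ \sum_{k\ge1}\Tr(b^k)s^k=\frac{sv}{1+Y}=\frac{Y}{\tau/s}\ \in\ \bar A'[[s]]^g . \]
Thus $\Tr(b)=v$, and all $\Tr(b^k)$ lie in $\bar A'^g$.

Choose a monic polynomial $f$ over $A$, of positive degree, that kills $b\in D''$. Let $B=A'[b]/(f)$; this is a standard algebra. The composite of $B\to D''$ with the trace takes values in $\bar A'^g$. Lift it to an $A$-linear map $\pi\colon B\to A'^g$. In characteristic $2$ the trace commutes with squaring, so
\begin{equation}\label{eq:pi}
\pi(b)\equiv v,\qquad\pi(w^2)\equiv\phi(\pi(w))\pmod 2\qquad(w\in B).
\end{equation}
\end{construction}

\begin{lemma}\label{lm:solve}
Let $j\in2I$, and let $y\in KB$ satisfy $(1+y)^2\equiv1+jb$ modulo $4I$. Then $z=\pi(y)$ satisfies
\begin{equation}\label{eq:z}
2z+\phi(z)\equiv jv\pmod{2\fn A'} .
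\end{equation}
If moreover $z\in A^g+(2A+K^2)A'^g$, then \eqref{eq:adm} has a solution in $KA^g$.
\end{lemma}

\begin{proof}
Write $y=\sum y_\mu w_\mu$ with $y_\mu\in K$ and $w_\mu\in B$. We have $2y_\mu y_\nu\in2\fn$ for all $\mu,\nu$. So by \eqref{eq:pi}, modulo $2\fn$,
\[ \pi(y^2)\equiv\sum y_\mu^2\pi(w_\mu^2)\equiv\sum y_\mu^2\phi(\pi(w_\mu))\equiv\phi(z). \]
Applying $\pi$ to $2y+y^2\equiv jb$ gives \eqref{eq:z}.

Write $A'=A\oplus A''$, where $A''$ is spanned by the non-constant basis monomials. The second hypothesis gives $z=z_0+2z_1+z_2$ with $z_0\in KA^g$, $z_1\in A''^g$ and $z_2\in K^2A''^g$. The terms of \eqref{eq:z} that involve $z_2$ vanish modulo $2\fn$, and so do the cross terms. This leaves
\[ 2z_0+\phi(z_0)+4\big(z_1+\phi(z_1)\big)\equiv jv\pmod{2\fn A'} . \]
Let $\mathfrak q=\{a\in A\mid4a\in2\fn\}$, an ideal containing $2$. The $A''$-component of $z_1+\phi(z_1)$ vanishes modulo $\mathfrak q$. By \eqref{eq:descent} for $E=A/\mathfrak q$, the same holds for $z_1$. Since $z_1\in A''^g$, we get $z_1\in\mathfrak qA'^g$. Hence the term $4(z_1+\phi(z_1))$ vanishes modulo $2\fn$, and $z_0$ solves \eqref{eq:adm}.
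\end{proof}

\begin{proposition}\label{pr:nec}
Every element of $J$ is admissible in each of the following cases:
\begin{itemize}
\item[\rm1)] $J$ is rigid;
\item[\rm2)] $J$ satisfies {\rm(c)}, and $A$ has no nonzero nilpotent element killed by $2$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $j\in J$, $M$ and $v$, and use the notation of Construction \ref{con:frob}. In both cases $j\in2L_m$ for all $m$, by Lemmas \ref{lm:test} and \ref{lm:small}. We will find $y$ satisfying both hypotheses of Lemma \ref{lm:solve}.

1) Using the map $B_2\to B\to D''$, put
\[ G(E)=\{u\in(E\otimes_AB_2)^\times\mid\Nm(u)\in E\otimes_AD\subset E\otimes_AD'\}. \]
This is a group, because $D'$ is faithfully flat over $D$. For $\cM$ and $u$ as in Construction \ref{con:test}, two applications of \eqref{eq:det} give
\[ \Nm\big(\det\nolimits_{E\otimes B_2}(u\mid\cM\otimes B_2)\big)
=\det\nolimits_{E\otimes D'}(u\mid\cM\otimes D'')
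=\det\nolimits_{E\otimes D'}(\Nm(u)\mid\cM\otimes D'). \]
The right side lies in $E\otimes D$. So $G$ is stable under determinants.

Let $R$ and $\mathbf B$ be the universal rings for the standard algebra $B_2$, and let $\mathbf A\subset\mathbf B$ be the $R$-subalgebra generated by the $\alpha_i$. Define an affine $R$-scheme $X$ by
\[ X(E)=\{s\in E\otimes_R\mathbf A\mid\tau(s)\in E,\ \ \tau'(s)\text{ and }1+sb\text{ are invertible}\}. \]
The polynomial $\tau$ defines an endomorphism of the affine space $E\mapsto E\otimes_R\mathbf A$, which is \'etale where $\tau'$ is invertible. By base change, $\tau\colon X\to\aff^1_R$ is \'etale. Formulas \eqref{eq:norm}, \eqref{eq:Y} and \eqref{eq:descent} show that $u=1+sb$ belongs to $\mathbf G(X)$.

Let $x_0\in X(A)$ be the point $s=0$. Since $(A,jA)$ is henselian, there is a point $x_1=s\in X(A)$ with $\tau(s)=j$ and $s\equiv0$ modulo $j$. Then $s\equiv j$ modulo $j^2$, and $j^2\in4I$. Lemma \ref{lm:test} gives $1+sb=(1+\tilde y)^2$ with $1+\tilde y\in G(A)$. By Lemma \ref{lm:small}, the image $y\in B$ of $\tilde y$ lies in $L_2B\subset KB$. This is the first hypothesis.

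Next, $\Nm(1+y)$ lies in $D$ and is congruent to $1+\Tr(y)$ modulo $K^2$. Comparing the coefficients of the $e_i$, we find $\pi(y)\in A^g+(2A+K^2)A'^g$. This is the second hypothesis.

2) Take a square root of $1+jb$ in $B_{n+1}$, and let $1+y$ be its image in $B$. Then $y\in L_{n+1}B\subset KB$ by Lemma \ref{lm:small}, so $z=\pi(y)$ satisfies \eqref{eq:z}.

If $x\in L_1$ and $2x=0$, then $x^3=0$ and hence $x=0$. So for $m\ge1$ there is a well-defined map $\gamma\colon L_{m+1}\to L_m$ with $2\gamma(x)=x^2$. It satisfies
\[ \gamma(ax)=a^2\gamma(x),\qquad\gamma(x+x')=\gamma(x)+\gamma(x')+xx',\qquad\gamma(\fn)\subset\fn . \]
Thus it induces additive Frobenius-linear maps between the $\bar A$-modules $\Lambda_m=L_m/\fn$. We obtain maps
\[ \Gamma=\gamma\otimes\phi\colon\ \Lambda_{m+1}\otimes\bar A'^g\to\Lambda_m\otimes\bar A'^g . \]
Write $j=2x$ with $x\in L_1$. By uniqueness $x$ lies in every $L_m$. Cancelling $2$ in \eqref{eq:z} gives $z+\Gamma z=x\otimes v$. Hence
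\[ z=\sum_{i<n}\Gamma^i(x\otimes v)+\Gamma^nz\quad\text{in }\Lambda_1\otimes\bar A'^g . \]
Since $\phi^n(\bar A'^g)\subset\bar A^g$, the right side lies in $\Lambda_1\otimes\bar A^g$. So $z\in A^g+\fn A'^g$, as required.
\end{proof}

\begin{proof}[Proof of Theorem B]
Replacing $I$ by its radical, we may assume that it is radical. Suppose that all elements of $J$ are admissible. Then (a) holds by Corollary \ref{cor:main}, and (c) by Lemma \ref{lm:test}. To prove (b), write $v=\sum j_ie_i$ with $j_i\in J$. Adding solutions of \eqref{eq:adm} for the columns $j_ie_i$, we get a zero modulo $2\fn$ of $\Xi(y)=2y+My^{[2]}-v$. Lemma \ref{lm:newton} turns it into an exact zero.

If $2\in A^\times$, then $J\subset4I$ consists of admissible elements, so all three conditions hold. Let $2\in I$. By Proposition \ref{pr:nec}, admissibility follows from (a), and it follows from (c) when $A$ is reduced or has no $2$-torsion. Finally, assume (b) and apply it to the system
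\[ 2y+My^{[2]}=jv,\qquad 2y'-y^{[2]}=0,\qquad 2y''-y'^{[2]}=0 \]
in $3g$ unknowns. In any solution the entries of $y$ lie in $L_2\subset K$. So every $j\in J$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary C]
Ideals contained in $4\fm$ are rigid by Corollary \ref{cor:main}. Let $J$ be rigid. Then $J\subset2L_m$ for all $m$, by Lemmas \ref{lm:test} and \ref{lm:small}. If $2=0$ in $A$, this gives $J=0$. Otherwise let $\nu$ be the valuation of a prime of height one. By induction $\nu(L_m)\ge(1-2^{-m})\nu(2)$, so $\nu(J)\ge\nu(4)$. Since $A$ is normal, $J\subset4A$. Hence $J\subset4\fm$ or $J=4A$.

It remains to decide when $J=4A\ne0$ satisfies (c). Suppose that $k$ has no separable extension of even degree. Then no finite extension of $k$ has a separable quadratic extension. By Hensel's lemma, $z^2+z=w$ is solvable in $B$ for every finite $A$-algebra $B$ and every $w\in B$. Then $1+4w=(1+2z)^2$.

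In the opposite case, Galois theory gives a finite separable extension $k'/k$ and an element $\bar w\in k'$ not of the form $z^2+z$. Let $B$ be the finite \'etale local $A$-algebra with residue field $k'$, and let $w\in B$ lift $\bar w$. If $1+4w=r^2$, then $z=(r-1)/2$ satisfies $z^2+z=w$. As $B$ is a normal domain, $z\in B$, which is a contradiction.
\end{proof}

\begin{remark}
The necessity in Theorem B uses presheaves over polynomial rings over $\ZZ$. Theorem A is also sharp over a fixed base, as the presheaf $\cO^\times/\cO^{\times2}$ shows. Over $\ZZ_2$, the unit $5$ is not a square, so $8$ cannot be replaced by $4$. Over a field of characteristic $2$, let $A=\cO^h_{X,x}$ with $X$ smooth, let $t$ be a regular parameter and let $j\ne0$. Then $1+j$ and $1+jt$ are not both squares, so rigidity fails for every nonzero proper ideal.

Normality is needed in Corollary C. In $A=\ZZ_2[\varepsilon]/(\varepsilon^2)$ the ideal $2\varepsilon A$ is not contained in $4A$. It is rigid, since (b) holds with $y=v/2$.
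\end{remark}

\section{Appendix}

The following variant of the Hensel--Newton lemma applies to systems whose Jacobian is $2$. It allows $2$ to be a zero divisor. Let $(A,I)$ be any henselian pair, with $K$ and $\fn$ as in Section 3.

\begin{lemma}\label{lm:newton}
Suppose given maps $\Xi\colon IE^g\to E^g$, natural in the $A$-algebras $E$ for which $(E,IE)$ is henselian. Assume that
\begin{itemize}
\item[\rm(i)] for $y,\delta\in IE^g$ we have $\Xi(y+\delta)\equiv\Xi(y)+2\delta$ modulo the ideal generated by all $2I\delta_i$ and $\delta_i^2$;
\item[\rm(ii)] $\Xi(y)\equiv0$ modulo $2\fn$ for some $y\in IA^g$.
\end{itemize}
Then $\Xi$ has a zero in $IA^g$.
\end{lemma}

\begin{proof}
The ideal $\fn$ is generated by elements $2a$ and $xx'$, where $x^2=2a$ and $x'^2=2a'$ in the second case, and $a,a',x,x'\in I$. We have $(2a)^2=2a\cdot2a$ and $(xx')^2=2a\cdot2a'$. Choose finitely many such generators that suffice to express $\Xi(y)$, and add $2a'$ whenever $xx'$ is chosen. We obtain an ideal $\mathfrak k=(\kappa_1,\dots,\kappa_r)\subset I$ with
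\[ \kappa_l^2\in2I\mathfrak k,\qquad\Xi(y)=\sum_l2\kappa_lw_l,\quad w_l\in A^g . \]

Let $z_1,\dots,z_r$ be columns of $g$ variables each. Let $E$ be the henselization of $A[z]$ along $IA[z]$, and put $\delta=\sum\kappa_lz_l$. Then $\delta_i^2\in2I\mathfrak kE$, so (i) gives
\[ \Xi(y+\delta)=\sum_l2\kappa_l(w_l+z_l+h_l),\qquad h_l\in IE^g . \]
By naturality it suffices to find an $A$-algebra homomorphism $E\to A$ that kills all $w_l+z_l+h_l$.

The $h_l$ come from $IE_0^g$ for an \'etale $A[z]$-algebra $E_0$ with $E_0/IE_0=(A/I)[z]$ and with henselization $E$. Consider the $rg$ equations $w_l+z_l+h_l=0$ on $\Spec E_0$. Modulo $I$ they have the solution $z_l=-w_l$, and their Jacobian matrix is the identity. After inverting its determinant they define an \'etale $A$-scheme with an $A/I$-point. This point lifts to $A$. The resulting homomorphism $E_0\to A$ extends to $E$, because $(A,I)$ is henselian.
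\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} A.~Ananyevskiy, A.~Druzhinin, \emph{Rigidity for linear framed presheaves and generalized motivic cohomology theories}, Adv. Math. 333 (2018); arXiv:1704.03483.

\bibitem{Ba} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018); arXiv:1608.08855.

\bibitem{Bal} P.~Balmer, \emph{Witt cohomology, Mayer--Vietoris, homotopy invariance and the Gersten conjecture}, $K$-Theory 23 (2001).

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{Bo} N.~Bourbaki, \emph{Algebra I, Chapters 1--3}, Springer, 1989.

\bibitem{BN} M.~Bright, R.~Newton, \emph{Evaluating the wild Brauer group}, Invent. Math. 234 (2023); arXiv:2009.03282.

\bibitem{CMM} D.~Clausen, A.~Mathew, M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021); arXiv:1803.10897.

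\bibitem{D1} A.~Druzhinin, \emph{Rigidity theorem for presheaves with Witt-transfers}, arXiv:1704.03784.

\bibitem{D2} A.~Druzhinin, \emph{Rigidity for smooth affine pairs over a field}, arXiv:1809.04158.

\bibitem{EHIK} E.~Elmanto, M.~Hoyois, R.~Iwasa, S.~Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. 379 (2021); arXiv:2002.11647.

\bibitem{Fu} T.~Fujita, \emph{Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 30 (1983).

\bibitem{Ga} O.~Gabber, \emph{$K$-theory of Henselian local rings and Henselian pairs}, Contemp. Math. 126 (1992).

\bibitem{GT} H.~Gillet, R.~Thomason, \emph{The $K$-theory of strict Hensel local rings and a theorem of Suslin}, J. Pure Appl. Algebra 34 (1984).

\bibitem{Ha} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem{La} M.~Land, \emph{Gabber rigidity in hermitian $K$-theory}, arXiv:2202.09676.

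\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{Su} A.~Suslin, \emph{On the $K$-theory of algebraically closed fields}, Invent. Math. 73 (1983).

\bibitem{SV} A.~Suslin, V.~Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).

\end{thebibliography}

\end{document}
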